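\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}_c}
\newcommand{\Th}{\Theta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[One-component inner functions and Carleson level sets]{A Sharp Characterization of One-component Inner Functions and Carleson Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolau and Reijonen proved that an inner function $\Th$ is one-component exactly when the measure formed by its zeros and its singular measure vanishes on the Carleson square $Q(z)$ whenever $|\Th(z)|$ is close to one. We show that it suffices for the mass of $Q(z)$ to be at most $\frac1{2\pi}(1-|z|)\log|\Th(z)|^{-1}$, and that no larger constant will do. We also answer their question on level sets in the negative: there is an inner function none of whose inner multiples has a level set on which arc length is a Carleson measure. On the other hand, every inner function is the product of two inner functions which do have such multiples.
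\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

A bounded analytic function $\Th$ in the unit disc $\D$ is inner if its radial limits have modulus one almost everywhere on $\partial\D$. Up to a unimodular constant, it can be written as
$$
\Th(z)=\prod_n\frac{|z_n|}{z_n}\frac{z_n-z}{1-\overline{z}_nz}\,
\exp\left(\int_{\partial\D}\frac{z+\xi}{z-\xi}\,d\sigma(\xi)\right),
$$
where $\{z_n\}$ are its zeros, a zero at the origin contributes the factor $z$, and $\sigma$ is a positive singular measure. We refer to \cite{Garnett} for the classical theory. A nonconstant inner function is called one-component, written $\Th\in\I$, if $\{z\in\D:|\Th(z)|<c\}$ is connected for some $0<c<1$.

The class $\I$ was introduced by B.~Cohn \cite{Cohn} in his study of Carleson measures for model spaces. It has been described through reproducing kernels and derivatives by A.~Aleksandrov \cite{Aleksandrov}, and through Clark measures by R.~Bessonov \cite{Bessonov}. Recently S.~Looi \cite{Looi} and P.~Ma \cite{Ma} proved that $\Th\in\I$ if and only if every bounded truncated Toeplitz operator on the model space of $\Th$ has a bounded symbol. Both use a criterion in terms of the hyperbolic derivative of $\Th$.

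We are concerned with descriptions of $\I$ in terms of the zeros and the singular measure. Following C.~Bishop \cite{Bishop}, set
$$
\mu(\Th)=\sum_n(1-|z_n|)\delta_{z_n}+\sigma,
$$
and for $z\in\D\setminus\{0\}$ consider the Carleson square
$$
Q(z)=\{w\in\overline{\D}:|w|\ge|z|,\ |\arg w-\arg z|\le(1-|z|)/2\}.
$$
The main result of A.~Nicolau and A.~Reijonen in \cite{NR} is the following.

\begin{theoremA}
A nonconstant inner function $\Th$ belongs to $\I$ if and only if there is $0<C<1$ such that $\mu(\Th)(Q(z))=0$ whenever $|\Th(z)|\ge C$.
\end{theoremA}

C.~Bellavita and A.~Nicolau \cite{BN} extended this to bounded functions, keeping the requirement that the mass vanish. For any inner function one has $\mu(\Th)(Q(z))\le\kappa(1-|z|)\log|\Th(z)|^{-1}$ with some absolute constant $\kappa$, and Theorem~A asks for $\kappa=0$. Our first result determines all the values of $\kappa$ which characterize $\I$. They are $0\le\kappa\le1/(2\pi)$, endpoint included.

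\begin{theorem}\label{Thm1}
\textup{(a)} A nonconstant inner function $\Th$ belongs to $\I$ if and only if there is $0<C<1$ such that
\begin{equation}\label{Eq:main}
\mu(\Th)(Q(z))\le\frac{1-|z|}{2\pi}\log\frac1{|\Th(z)|}\quad\text{whenever }|\Th(z)|\ge C.
\end{equation}
\textup{(b)} There is a singular inner function $\Th\notin\I$ such that, for every $\kappa>1/(2\pi)$, condition \eqref{Eq:main} holds with $\kappa$ in place of $1/(2\pi)$ and some $C=C(\kappa)<1$.
\end{theorem}

The constant $1/(2\pi)$ is the one for which a multiple of Lebesgue measure and its Poisson integral would give equality in \eqref{Eq:main}. The proof, in Section~\ref{Sec2}, rests on the fact that the integral along a radius of the difference of the two sides of \eqref{Eq:main} controls the Poisson integral of $\mu(\Th)$. As a consequence we obtain a gap phenomenon.

\begin{corollary}\label{Coro1}
For a nonconstant inner function $\Th$, the quantity
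$$
\limsup_{|\Th(z)|\to1}\frac{\mu(\Th)(Q(z))}{(1-|z|)\log|\Th(z)|^{-1}}
$$
equals $0$ if $\Th\in\I$ and is at least $1/(2\pi)$ otherwise. The value $1/(2\pi)$ is attained.
\end{corollary}

Theorem~A was applied in \cite{NR} to show that an inner function whose singular set has length zero can be multiplied into $\I$ by an interpolating Blaschke product. The hypothesis is necessary, and the authors proposed a weaker conclusion which might hold in general. An inner function $\Th$ has \emph{property $(A)$} if there are an inner function $B$ and $0<c<1$ such that arc length on $\{z\in\D:|\Th(z)B(z)|=c\}$ is a Carleson measure. One-component functions have such level sets by \cite{Cohn}, so property $(A)$ holds when the singular set has length zero. It is asked in \cite{NR} whether it always holds. The answer is negative.

\begin{theorem}\label{Thm2}
There is an inner function $\Th$ such that, for every $F\in\Th H^\infty$ and every $0<c<\|F\|_\infty$, arc length on $\{z\in\D:|F(z)|=c\}$ is not a Carleson measure. In particular, $\Th$ does not have property $(A)$. One can take $\Th$ to be a singular inner function, or a Blaschke product.
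\end{theorem}

P.~Jones \cite{Jones} constructed a single bounded analytic function all of whose level sets have infinite length. In Theorem~\ref{Thm2} the bad behaviour has to survive multiplication by an arbitrary bounded function. A result of this kind for a different property, the weak embedding property, is due to A.~Borichev \cite{Borichev}. Theorem~\ref{Thm2} is deduced in Section~\ref{Sec3} from a lower bound for the Carleson norm of level sets of multiples of slowly varying inner functions.

It is also suggested in \cite{NR} that the methods of J.~Garnett and A.~Nicolau \cite{GN} might factor any inner function into finitely many functions with property $(A)$. We prove that two factors suffice. By Theorem~\ref{Thm2}, this number is optimal.

\begin{theorem}\label{Thm3}
There is an absolute constant $0<c<1$ with the following property. For every inner function $\Th$ there are inner functions $\Th_1,\Th_2$ with $\Th=\Th_1\Th_2$, and interpolating Blaschke products $B_1,B_2$, such that arc length on $\{z\in\D:|\Th_j(z)B_j(z)|=c\}$ is a Carleson measure for $j=1,2$. The Carleson norms are bounded by an absolute constant.
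\end{theorem}

Constant factors are allowed here. The proof is given in Section~\ref{Sec4}. It uses a stopping time argument with two thresholds, in the tradition of Carleson's corona construction and of \cite{GN}. It also replaces a potential carried by a contour with a Blaschke product whose zeros lie on that contour, an idea which appears for instance in \cite{NS}. We close with an open question.

\section{Proofs of Theorem~\ref{Thm1} and Corollary~\ref{Coro1}}\label{Sec2}

We write $f\lesssim g$ or $f=O(g)$ for an inequality with an absolute constant, and $f\asymp g$ if $f\lesssim g\lesssim f$. The pseudohyperbolic distance is $\rho(z,w)=|z-w|/|1-\overline wz|$. For $z\in\D$ and $w\in\overline\D$ put
$$
k(z,w)=\frac{1-|z|^2}{|1-\overline wz|^2},\qquad
K(z,w)=\frac{\log\rho(z,w)^{-1}}{1-|w|},
$$
with $K=k$ when $|w|=1$. Given $\Th$, let $\mu=\mu(\Th)$ and
$$
u(z)=\log\frac1{|\Th(z)|}=\int K(z,w)\,d\mu(w),\qquad p(z)=\int k(z,w)\,d\mu(w).
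$$
We have $1-\rho^2=(1-|w|^2)k$ and
\begin{equation}\label{Eq:log}
1-\rho^2\le2\log\rho^{-1}\quad(0<\rho\le1),\qquad
\log\rho^{-1}\le2(1-\rho^2)\quad(1/3\le\rho\le1).
\end{equation}
Hence $k\le2K$, and $K\le4k$ if $\rho\ge1/3$. A zero $w$ with $\rho(z,w)<1/3$ contributes at least $4/9$ to $p(z)$. Therefore
\begin{equation}\label{Eq:up}
p\le2u\ \text{ in }\D,\qquad u(z)\le4p(z)\ \text{ if }p(z)\le1/4.
\end{equation}

The main step is an inequality for a single point mass.

\begin{lemma}\label{Lem1}
There are absolute constants $c_0,C_0>0$ such that, for $\xi\in\partial\D$, $w\in\overline\D$ and $1/2\le r_0<r<1$,
$$
\int_{r_0}^r\left(\frac{2\pi\chi_{Q(t\xi)}(w)}{1-t}-K(t\xi,w)\right)\frac{2\,dt}{1-t^2}
\ge c_0k(r\xi,w)-C_0k(r_0\xi,w).
$$
\end{lemma}

\begin{proof}
We may take $\xi=1$. Put $s=(1-t)/(1+t)$, so that $2\,dt/(1-t^2)=-ds/s$, and let $y<y_0\le1/3$ be the values of $s$ at $t=r$ and $t=r_0$. Write $\omega=a+ib=i(1-w)/(1+w)$. Then $b\ge0$ and
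$$
\rho(t,w)=\frac{|is-\omega|}{|is-\overline\omega|},\qquad
k(t,w)=\frac{s|\omega+i|^2}{|is-\overline\omega|^2},\qquad
|is-\overline\omega|\asymp s+|\omega|.
$$

Suppose first that $|\omega|\ge2y_0$, including the case $w=-1$. For $s\le y_0$ we have $\rho(t,w)\ge1/3$, and so $K(t,w)\le4k(t,w)\asymp(s/y_0)k(r_0,w)$. Thus $\int_y^{y_0}K\,ds/s$ and $k(r,w)$ are both $O(k(r_0,w))$, and the inequality follows.

Now let $|\omega|<2y_0$. Then
\begin{equation}\label{Eq:kk}
k(r_0,w)\asymp\frac1{y_0},\qquad k(r,w)\asymp\frac{y}{(y+|\omega|)^2}.
\end{equation}
From $1-|w|^2=4b/|\omega+i|^2$ and $w=(1-|\omega|^2+2ia)/|\omega+i|^2$ we get
$$
1-|w|=2b\,(1+O(|\omega|)),\qquad|\arg w|=2|a|\,(1+O(|\omega|)),
$$
where both factors $1+O(|\omega|)$ are comparable to $1$. Set $M=\max\{b,2|a|\}\asymp|\omega|$ and $m=\max\{1-|w|,2|\arg w|\}$. The point $w$ lies in $Q(t)$ exactly when $1-t\ge m$, that is, when
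$$
\frac1s\le\frac2m-1=\frac1M+O(1).
$$
If $\omega=0$, it lies in every $Q(t)$. Since $2\pi/(1-t)\ge\pi/s$, we obtain
\begin{equation}\label{Eq:first}
\int_y^{y_0}\frac{2\pi\chi_{Q(t)}(w)}{1-t}\,\frac{ds}s\ge\frac{\pi}{\max\{y,M\}}-O(1/y_0).
\end{equation}
Next, $K(t,w)=(1+O(|\omega|))K_0(s)$, where
$$
K_0(s)=\frac1{2b}\log\frac{|is-\overline\omega|}{|is-\omega|}.
$$
Here and below, expressions are understood as limits when $b=0$ or $a=0$. For $\omega\ne0$,
\begin{equation}\label{Eq:total}
\int_0^\infty K_0(s)\,\frac{ds}s=\frac\pi{2b}\arctan\frac b{|a|}\le\frac\pi M.
\end{equation}
The identity is checked by multiplying by $2b$ and differentiating with respect to $b$, which gives $\pi|a|/(a^2+b^2)$ on both sides. It follows that
$$
\int_y^{y_0}K(t,w)\,\frac{ds}s\le\int_y^\infty K_0(s)\,\frac{ds}s+O(1).
$$
In view of \eqref{Eq:kk} and \eqref{Eq:first}, it remains to prove that
$$
\Phi:=\frac\pi{\max\{y,M\}}-\int_y^\infty K_0(s)\,\frac{ds}s\gtrsim\frac y{(y+|\omega|)^2}.
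$$
If $y\le M$, then \eqref{Eq:total} and the bound $K_0(s)\ge s/|is-\overline\omega|^2$ give
$$
\Phi\ge\int_0^yK_0(s)\,\frac{ds}s\gtrsim\frac y{|\omega|^2}.
$$
If $y>M$, then $K_0(s)\le\frac1{2b}\log\frac{s+b}{s-b}$ for $s\ge y$. Expanding in powers of $b/s$,
$$
\int_y^\infty K_0(s)\,\frac{ds}s\le\sum_{j=0}^\infty\frac{b^{2j}}{(2j+1)^2y^{2j+1}}\le\frac{\pi^2}{8y}.
$$
Hence $\Phi\ge(\pi-\pi^2/8)/y$, which proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{Thm1}.}
(a) The necessity is contained in Theorem~A. Conversely, assume \eqref{Eq:main}. By \eqref{Eq:up} we can fix $0<\delta\le1/4$ so that $p(z)\le\delta$ implies $|z|\ge1/2$ and $2\pi\mu(Q(z))\le(1-|z|)u(z)$. Let $C_1=1+C_0/c_0$. We claim that, for every $\xi\in\partial\D$,
\begin{equation}\label{Eq:radial}
p(r_0\xi)<\delta/C_1\quad\Longrightarrow\quad p(r\xi)<\delta\ \text{ for }r_0\le r<1.
\end{equation}
If not, let $r>r_0$ be the first value with $p(r\xi)=\delta$. Integrating Lemma~\ref{Lem1} against $\mu$ gives
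$$
c_0p(r\xi)-C_0p(r_0\xi)\le\int_{r_0}^r\left(\frac{2\pi\mu(Q(t\xi))}{1-t}-u(t\xi)\right)\frac{2\,dt}{1-t^2}\le0.
$$
Hence $\delta\le(C_0/c_0)p(r_0\xi)<\delta$, a contradiction.

On the arc $\{z':|z'|=|z|,\ |\arg z'-\arg z|\le1-|z|\}$ we have $p(z')\asymp p(z)\le2u(z)$. So if $|\Th(z)|$ is close enough to $1$, then \eqref{Eq:radial} shows that $p<\delta$ on all the radial segments joining this arc to $\partial\D$. By \eqref{Eq:up}, $\Th$ has no zeros on these segments. The Poisson integral of $\sigma$ is bounded on them, while its radial limit is infinite $\sigma$-almost everywhere because $\sigma$ is singular. Consequently $\mu(Q(z))=0$, and $\Th\in\I$ by Theorem~A.

(b) There is a positive singular measure $\sigma$ which charges every arc and is symmetric, in the sense that $\sigma(I)/\sigma(I')\to1$ uniformly as $|I|\to0$, where $I,I'$ are adjacent arcs of equal length. This goes back to L.~Carleson \cite{Carleson}; see also \cite{AAN}. Let $\Th$ be the associated singular inner function. Since $\sigma(Q(z))>0$ for all $z$, Theorem~A shows that $\Th\notin\I$.

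Fix an integer $N$ and let $h=1-|z|\to0$. Divide the arc of length $(2N+1)h$ centred at $z/|z|$ into arcs of length $h/N$. The $N$ central ones form the base of $Q(z)$, so each of them has mass $(1+o(1))\sigma(Q(z))/N$. At angular distance $xh$ from $z/|z|$, with $|x|\le N+1$, the Poisson kernel equals $(2+o(1))/(h(1+x^2))$. Hence
$$
\liminf_{|z|\to1}\frac{(1-|z|)u(z)}{\sigma(Q(z))}
$$
is at least the lower Riemann sum of $2/(1+x^2)$ on $[-N-\frac12,N+\frac12]$ with mesh $1/N$. These sums tend to $2\pi$ as $N\to\infty$. Since $|\Th(z)|\to1$ forces $|z|\to1$, the assertion follows. \hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary~\ref{Coro1}.}
If $\Th\in\I$, the upper limit is zero by Theorem~A. If it is smaller than $1/(2\pi)$, then \eqref{Eq:main} holds and $\Th\in\I$. The function in Theorem~\ref{Thm1}(b) therefore gives the value $1/(2\pi)$. \hfill$\Box$

\section{Proof of Theorem~\ref{Thm2}}\label{Sec3}

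For a level set $\Gamma\subset\D$, let $\|\Gamma\|=\sup_\varphi\length\varphi(\Gamma)$, where $\varphi$ runs over the automorphisms of $\D$. This quantity is comparable to the Carleson norm of arc length on $\Gamma$ \cite[Chap.~VI, Lemma~3.3]{Garnett}. We also use the Bloch seminorm $\beta(f)=\sup_{z\in\D}(1-|z|^2)|f'(z)|$. Both are invariant under automorphisms.

\begin{proposition}\label{Prop1}
Let $\Th$ be a nonconstant inner function and $F=\Th B$, where $\|B\|_\infty\le1$. Let $0<\delta\le1$ and $\lambda>0$, and suppose that at some point of $\D$ we have both $|\Th|\le e^{-\delta}$ and $|F|>e^{-\lambda}$. Then $\Gamma=\{z\in\D:|F(z)|=e^{-\lambda}\}$ satisfies
$$
\|\Gamma\|\ge\frac{\delta}{C\lambda}\left(\log\frac\delta{\beta(\Th)}-2\lambda-C\right),
$$
where $C$ is an absolute constant.
\end{proposition}

The idea is to start from a point where $|F|$ is nearly as large as the value of $|\Th|$ permits. From there, Brownian motion must cross $\Gamma$, with a fixed probability, each time the oscillation of $\log|\Th|$ doubles.

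\begin{proof}
Put $u=\log|\Th|^{-1}$, $v=\log|F|^{-1}$ and $s=\beta(\Th)e^{2\lambda}$. Note that $\delta<\lambda$. We may assume $s<\delta/32$, since otherwise the estimate is trivial. Let $\Delta(z)$ be the open disc with centre $z$ and radius $(1-|z|)/4$. For $\zeta\in\Delta(z)$ we have $|\Th(\zeta)-\Th(z)|\le\beta(\Th)/3$, and therefore
\begin{equation}\label{Eq:slow}
|u(\zeta)-u(z)|\le s\quad\text{if }\zeta\in\Delta(z)\text{ and }u(z)\le2\lambda.
\end{equation}
Let $X_t$ be planar Brownian motion and $\tau$ its exit time from $\D$; see \cite{Bass} for the standard facts used below. Since $\Th$ is inner, $u(X_t)\to0$ almost surely as $t\to\tau$. The functions $v$ and $v-u=\log|B|^{-1}$ are nonnegative and superharmonic, so they give supermartingales.

\emph{Step 1. The starting point.} For $\ell>0$ let $m(\ell)=\inf\{v(z):u(z)\ge\ell\}$. This is finite, because $\Th$ is not bounded away from zero and $F\not\equiv0$. Also $m(\ell)\ge\ell$. Starting from a point $z$ with $u(z)<\ell$, the path reaches $\{u=\ell\}$ with probability $u(z)/\ell$. Starting from a point with $\ell<u(z)<\infty$, it does so almost surely. Optional stopping, applied to $v$ in the first case and to $v-u$ in the second, gives
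\begin{equation}\label{Eq:env}
v\ge\frac{m(\ell)}\ell\,u\ \text{ on }\{u\le\ell\},\qquad v\ge m(\ell)+u-\ell\ \text{ on }\{u\ge\ell\}.
\end{equation}
The function $m$ is nondecreasing, and $m(\ell)/\ell$ is nonincreasing by the first inequality. Hence $m$ is continuous. By hypothesis $m(\delta)<\lambda\le m(\lambda)$, so we can fix $\ell\in(\delta,\lambda]$ with $m(\ell)=\lambda$. Set $U=u-\ell$, $V=v-\lambda$ and $b=\lambda/\ell\le\lambda/\delta$. Then \eqref{Eq:env} reads
\begin{equation}\label{Eq:UV}
V\ge bU\ \text{ where }U\le0,\qquad V\ge U\ \text{ where }U\ge0.
\end{equation}
By the definition of $m(\ell)$, there is a point where $U\ge0$ and $V\le s$. After composing with an automorphism we may assume that
$$
0\le U(0)\le V(0)\le s.
$$
From now on $X_0=0$.

\emph{Step 2. Crossings.} Let $x_j=2^js$, and let $N\ge5$ be the largest integer with $x_N<\delta$. For $2\le j\le N$, let $T_j$ be the first time that $|U(X_t)|=x_j$. Then $T_j<\tau$, since $U(X_t)\to-\ell$. Up to time $T_N$, the process $U(X_t)$ is a bounded martingale and $u(X_t)\le2\lambda$.

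As $U(0)\ge0$, we have $U(X_{T_j})=x_j$ with probability at least $1/2$. By \eqref{Eq:UV},
$$
\frac{x_j}4\ge V(0)\ge\mathbb E\,V(X_{T_j})\ge\frac{x_j}2-bx_j\,\mathbb P\big(V(X_{T_j})<0\big).
$$
So $V(X_{T_j})<0$ with probability at least $1/(4b)$. On this event $U(X_{T_j})=-x_j$, and the conditional probability that $U(X_{T_{j+1}})=x_{j+1}$ is $1/4$. Thus, for $2\le j<N$, with probability at least $1/(16b)$ the path travels during $[T_j,T_{j+1}]$ from a point where $V<0$ to a point $z'$ where $V\ge U>s$.

Let $\Gamma_0$ be the set of $z\in\Gamma$ such that $\Gamma$ meets every circle $|\zeta-z|=r$ with $0<r<(1-|z|)/4$. It is closed in $\D$. We claim that a path as above meets $\Gamma_0$.

Indeed, let $W$ be the component of $\{V>0\}$ containing $z'$. The path meets $\partial W$ at some point $z\in\Gamma$. There $U(z)\le0$ by \eqref{Eq:UV}, so $z'\notin\Delta(z)$ by \eqref{Eq:slow}. Since $W$ is connected, it meets each of the circles in question. By the maximum principle, each of them also contains a point where $|F|>e^{-\lambda}$. Hence each of them meets $\Gamma$, and $z\in\Gamma_0$.

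\emph{Step 3. From crossings to length.} Put $\Omega=\bigcup_{z\in\Gamma_0}\Delta(z)$ and let $2\le j\le N-2$. Suppose the path meets $\Gamma_0$ during $[T_j,T_{j+1}]$, for the first time at $z$. By \eqref{Eq:slow}, $|U|\le x_{j+1}+s<x_{j+2}$ in $\Delta(z)$, so the path leaves $\Delta(z)$ before time $T_{j+2}$. The expected time needed to do so is $(1-|z|)^2/32$. By Step~2 and the strong Markov property,
$$
\mathbb E\int_{T_j}^{T_{j+2}}\frac{\chi_\Omega(X_t)}{(1-|X_t|)^2}\,dt\gtrsim\frac1b.
$$
Summing over $j$ and using Green's function of the disc, we get
\begin{equation}\label{Eq:occ}
\frac{N-3}b\lesssim\mathbb E\int_0^\tau\frac{\chi_\Omega(X_t)}{(1-|X_t|)^2}\,dt
=\frac1\pi\int_\Omega\frac{\log|\zeta|^{-1}}{(1-|\zeta|)^2}\,dA(\zeta).
\end{equation}
If $z\in\Gamma_0$, then $\length(\Gamma\cap\Delta(z))\ge(1-|z|)/4$. Hence, for every $\zeta\in\Omega$, the part of $\Gamma$ within distance $\frac23(1-|\zeta|)$ of $\zeta$ has length at least $(1-|\zeta|)/5$. By Fubini's theorem, the last integral in \eqref{Eq:occ} is at most
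$$
5\int_\Gamma\int_{\{\zeta:\,|\zeta-w|<\frac23(1-|\zeta|)\}}\frac{\log|\zeta|^{-1}}{(1-|\zeta|)^3}\,dA(\zeta)\,|dw|\lesssim\length\Gamma.
$$
Since $N\ge\log_2(\delta/s)-1$ and $b\le\lambda/\delta$, the proposition follows.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{Thm2}.}
There is a nonzero positive singular measure $\sigma$ whose Herglotz integral $H(z)=\int\frac{\xi+z}{\xi-z}\,d\sigma(\xi)$ satisfies $\beta(H)<\infty$; see \cite{DSS,Kahane}. The function $\re H$ has radial limit $0$ almost everywhere and $\infty$ at $\sigma$-almost every point, so it takes every positive value. Let $\varepsilon_n=\exp(-4^n)$, and choose automorphisms $\varphi_n$ with $\varepsilon_n\re H(\varphi_n(0))=2^{-n}$. The singular inner functions $\Th_n=\exp(-\varepsilon_nH\circ\varphi_n)$ satisfy
\begin{equation}\label{Eq:blocks}
2^n\log|\Th_n(0)|^{-1}\to1,\qquad\beta(\Th_n)=O(\exp(-4^n)).
\end{equation}
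After multiplying by unimodular constants we may assume $\Th_n(0)>0$. Then $\Th=\prod_n\Th_n$ is a singular inner function.

To obtain a Blaschke product instead, use Frostman's theorem to replace each $\Th_n$ by a Blaschke product $(\Th_n-a_n)/(1-\overline a_n\Th_n)$ with $|a_n|\le\varepsilon_n$, before normalizing. This preserves \eqref{Eq:blocks}.

Let $F\in\Th H^\infty$ and $0<c<\|F\|_\infty$. We may assume $\|F\|_\infty=1$ and write $c=e^{-\lambda}$. Fix $z$ with $|F(z)|>c$. By \eqref{Eq:blocks}, $\log|\Th_n(z)|^{-1}\ge2^{-n-1}$ for all large $n$. Since $F\in\Th_nH^\infty$, Proposition~\ref{Prop1} applies to $\Th_n$ with $\delta=2^{-n-1}$. It gives
$$
\|\{|F|=c\}\|\ge\frac{2^{-n-1}}{C\lambda}\big(4^n-2\lambda-O(n)\big),
$$
and the right-hand side tends to infinity. \hfill$\Box$

\section{Proof of Theorem~\ref{Thm3}}\label{Sec4}

We begin with a sufficient condition for arc length on a level set to be a Carleson measure.

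\begin{lemma}\label{Lem2}
Let $\|F\|_\infty\le1$, $0<c<1$ and $\Gamma=\{z\in\D:|F(z)|=c\}$. Suppose there are $r<1$ and $\varepsilon>0$ such that every $z\in\Gamma$ admits a point $z'$ with $\rho(z,z')\le r$ and $|F(z')-F(z)|\ge\varepsilon$. Then $\|\Gamma\|\le C(c,r,\varepsilon)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $c,r,\varepsilon$. The analytic functions $f$ with $\|f\|_\infty\le1$, $|f(0)|=c$ and $\max_{|\zeta|\le r}|f(\zeta)-f(0)|\ge\varepsilon$ form a compact family which contains no constants. Let $D=\{|\zeta|\le1/2\}$. We claim that on this family
\begin{equation}\label{Eq:compact}
\int_D|f'|^2\,dA\gtrsim1,\qquad\length(D\cap\{|f|=c\})\lesssim1.
\end{equation}
The first estimate follows from compactness. If the second fails, the lengths tend to infinity along a convergent sequence $f_n\to f$. Fix $\zeta_0\in D$. The real analytic function $\psi=|f|^2-c^2$ is not identically zero, so we can choose orthogonal axes through $\zeta_0$ on neither of which it vanishes identically. The functions $\psi_n=|f_n|^2-c^2$ extend holomorphically in the two coordinates to a fixed neighbourhood of $\zeta_0$ in $\mathbb C^2$, where they converge uniformly to the extension of $\psi$.

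By Rouch\'e's theorem, there are a square centred at $\zeta_0$ and an integer $N$ such that, for large $n$, each line parallel to an axis meets $\{\psi_n=0\}$ in at most $N$ points of the square. The length of $\{\psi_n=0\}$ in the square is then at most $2N$ times its side. Finitely many such squares cover $D$, which gives a contradiction.

For $z\in\Gamma$ let $D_z=\{\zeta:\rho(\zeta,z)\le1/2\}$. Composing $F$ with an automorphism which sends $0$ to $z$, we deduce from \eqref{Eq:compact} that
$$
\length(\Gamma\cap D_z)\lesssim1-|z|\lesssim\int_{D_z}|F'(\zeta)|^2(1-|\zeta|)\,dA(\zeta).
$$
Sum over a maximal $1/2$-separated subset of $\Gamma$. The corresponding discs cover $\Gamma$ with bounded overlap, so the Littlewood--Paley identity gives $\length\Gamma\lesssim\|F\|_{H^2}^2\le1$. The hypothesis is invariant under automorphisms, and the lemma follows.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{Thm3}.}
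Transfer $\Th$ to the upper half-plane $\HH$ by a M\"obius map, chosen so that $\Th$ has a nontangential limit of modulus one at infinity. We now write $\rho(z,w)=|z-w|/|z-\overline w|$ and $k(z,w)=\im z/|z-\overline w|^2$. Then
$$
u(z)=\log|\Th(z)|^{-1}=\sum_n\log\rho(z,z_n)^{-1}+\int_\R k(z,t)\,d\sigma(t),
$$
with $\sigma$ singular. Set $\mu=\sum_n(\im z_n)\delta_{z_n}+\sigma$ and $p(z)=\int k(z,w)\,d\mu(w)$. Since $1-\rho^2=4(\im w)k$, \eqref{Eq:log} gives
\begin{equation}\label{Eq:upH}
p\le u,\qquad u(z)\le8p(z)\ \text{ if }\rho(z,z_n)\ge1/3\text{ for all }n.
\end{equation}
The same holds for every inner factor of $\Th$, with its own measure.

All intervals below are half-open dyadic intervals. For an interval $I$, let $Q_I=I\times[0,|I|]$ and $T_I=\overline I\times[|I|/2,|I|]$. Let $z_I$ be the centre of $T_I$, and write $p(I)=p(z_I)$. Then $p\asymp p(I)$ on $T_I$, the values of $p$ at an interval and at its parent are comparable, and $\mu(Q_I)\lesssim|I|p(I)$. Moreover, $p$ tends to zero along the ancestors of any interval.

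\smallskip
\emph{Step 1. Stopping times.} Fix an absolute constant $0<\delta<1$ so small that:
\begin{itemize}
\item[(i)] if $p(J)>1$, then $p(I)>\delta$ for all $I\subset J$ with $|I|\ge|J|/16$;
\item[(ii)] if $p(I)\le\delta$, then the intervals $I'\subset I$ with $p(I')>1$ cover at most half of $I$.
\end{itemize}
Only (ii) needs a comment. The mass outside $3I\times[0,2|I|]$ contributes $O(\delta)$ to $p(I')$. The vertical projection of the remaining mass onto $\R$ has total mass $O(\delta|I|)$. If $p(I')>1$, the Hardy--Littlewood maximal function of this projection is $\gtrsim1$ on $I'$. So (ii) follows from the weak type inequality.

Call $I$ \emph{active} if there is $J\supset I$ with $p(J)>1$ such that $p(I')>\delta$ whenever $I\subset I'\subset J$. Otherwise call it \emph{idle}. Thus $p(I)>\delta$ for active intervals, $p(I)\le1$ for idle ones, and all large ancestors of a given interval are idle.

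Let $\mathcal S$ consist of the active intervals with idle parent, and $\mathcal H$ of the idle intervals with active parent. Then $1<p(J)\lesssim1$ for $J\in\mathcal S$, and $p(H)\le\delta$ for $H\in\mathcal H$. For active $I$, let $J(I)$ be the smallest member of $\mathcal S$ containing $I$. By (i), if $J\in\mathcal S$, $I\subset J$ and $|I|\ge|J|/16$, then $I$ is active and $J(I)=J$.

A member of $\mathcal S$ strictly inside an active interval $I$ lies in a member of $\mathcal H$ inside $I$. Hence (ii) gives:
\begin{equation}\label{Eq:half}
\text{if $I$ is active, the members of $\mathcal S$ strictly inside $I$ cover at most half of $I$.}
\end{equation}
Consequently $\sum_{J\in\mathcal S,\,J\subset I}|J|\le2|I|$ for every interval $I$. The members of $\mathcal H$ whose parents $P$ have a given value of $J(P)$ are pairwise disjoint subintervals of $J(P)$. It follows that the family
$$
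\mathcal R=\mathcal H\cup\{I:I\subset J\text{ and }|I|\ge|J|/16\text{ for some }J\in\mathcal S\}
$$
satisfies
\begin{equation}\label{Eq:pack}
\sum_{R\in\mathcal R,\,R\subset I}|R|\lesssim|I|\quad\text{for every }I.
\end{equation}

\emph{Step 2. The factors.} For $J\in\mathcal S$, let $M_1(J)$ and $M_2(J)$ be the two middle quarters of $J$, and let $L_j(J)$ be the second quarter of $M_j(J)$. Call $Q_{M_j(J)}$ a square of type $j$. Give a point of $\overline\HH$ colour $2$ if it lies in a square of type $2$ and in no smaller square of type $1$. Give it colour $1$ otherwise. Then, for $j=1,2$:
\begin{equation}\label{Eq:colour}
\begin{gathered}
\text{a point of colour $j$ in a square of the other type}\\
\text{lies in a smaller square of type $j$.}
\end{gathered}
\end{equation}
Splitting the zeros and the singular measure according to colour gives $\Th=\Th_1\Th_2$. Let $u_j,p_j$ correspond to $\Th_j$. We use no property of the colouring other than \eqref{Eq:colour}, so by symmetry it suffices to treat $\Th_1$.

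Call $I$ \emph{marked} if it is active and disjoint from $L_2(J(I))$. An unmarked interval $I$ is of one of three kinds:
\begin{itemize}
\item[(a)] $I$ is active and $I\subset L_2(J(I))$;
\item[(b)] $L_2(J)\subset I\subset J$ for some $J\in\mathcal S$;
\item[(c)] $I$ is idle.
\end{itemize}
We claim that every unmarked $I$ has the following two properties:
\begin{gather}
p_1(I)\lesssim1,\label{Eq:p1}\\
\text{the marked subintervals of $I$ cover at most $31/32$ of $I$.}\label{Eq:free}
\end{gather}

In cases (b) and (c), \eqref{Eq:p1} holds because $p(I)\lesssim1$. In case (a), put $J=J(I)$ and $M=M_2(J)$. If $w\notin Q_M$, then $|z_I-\overline w|\ge|J|/16$, and so $k(z_I,w)\lesssim k(z_J,w)$. Hence the mass outside $Q_M$ contributes $O(p(J))=O(1)$ to $p_1(I)$.

By \eqref{Eq:colour}, the mass of colour $1$ in $Q_M$ is carried by pairwise disjoint squares $Q_{M'}$, where $M'=M_1(J')$, $J'\in\mathcal S$ and $J'\subsetneq J$. Since $J=J(I)$, such a $J'$ is either strictly inside $I$ or disjoint from $I$. In both cases $\dist(z_I,M')\gtrsim|J'|$. Thus $k(z_I,w)\asymp k(z_I,t)$ for $w\in Q_{M'}$ and $t\in M'$. Also $\mu(Q_{M'})\lesssim|J'|p(J')\lesssim|M'|$. The total contribution of these squares is therefore
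$$
\lesssim\sum_{M'}\int_{M'}k(z_I,t)\,dt\le\pi,
$$
and \eqref{Eq:p1} follows.

We turn to \eqref{Eq:free}. In case (a), a marked subinterval of $I$ lies in a member of $\mathcal S$ strictly inside $I$. By \eqref{Eq:half}, such intervals cover at most half of $I$. In case (b), the intervals between $L_2(J)$ and $J$ are unmarked, and $L_2(J)$ is of kind (a). So a set of length at least $|L_2(J)|/2=|J|/32$ is left uncovered. In case (c), the marked subintervals lie in the maximal members of $\mathcal S$ inside $I$, and these are of kind (b). This proves \eqref{Eq:free}.

\smallskip
\emph{Step 3. A potential with a gap.} Let $E$ be the union of the rectangles $T_I$ with $I$ marked. Its boundary $\partial E$ in $\HH$ is a union of \emph{edges}, by which we mean top or vertical sides of rectangles $T_I$.

An interval outside $\mathcal R$ is marked if and only if its parent is. Hence, if an edge separates $T_I$ with $I$ marked from $T_{I'}$ with $I'$ unmarked, some $R\in\mathcal R$ contains exactly one of $I$ and $I'$. The edge then lies on $\partial Q_R$. Since $\partial Q_R$ meets the interior of a square $Q_{I''}$ only if $R\subsetneq I''$, \eqref{Eq:pack} shows that arc length on $\partial E$ is a Carleson measure with norm $O(1)$.

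Let $g(z)$ be the probability that Brownian motion started at $z$ meets $E$ before leaving $\HH$. Then $g$ is superharmonic, $0\le g\le1$, $g=1$ on $E$, and $g$ is harmonic off $\partial E$. Since $u\ge p\gtrsim1$ on $E$, we have $g\lesssim u$. As $u$ has nontangential limit zero almost everywhere, the greatest harmonic minorant of $g$ vanishes. By the Riesz decomposition theorem,
$$
g(z)=\int_{\partial E}\log\rho(z,w)^{-1}\,d\nu(w)
$$
for a positive measure $\nu$. We claim that there is an absolute constant $\eta>0$ such that
\begin{equation}\label{Eq:gap}
g(z_I)=1\ \text{ if $I$ is marked},\qquad g(z_I)\le1-\eta\ \text{ if $I$ is unmarked}.
\end{equation}
The first assertion is clear. Let $I$ be unmarked, and let $I_i$ be its maximal marked subintervals. Remove from $\overline I$ the open intervals concentric with $I_i$ and of length $\frac{65}{64}|I_i|$. By \eqref{Eq:free}, the remaining closed set $Z$ has length at least $|I|/64$. Consider the domain
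$$
\Omega=\big\{x+iy:x\in\operatorname{int}I,\ \min\{128\dist(x,Z),|I|/2\}<y<|I|\big\}.
$$
Over $\overline{I_i}$ the minimum is at least $|I_i|$, so $\Omega$ is disjoint from $E$. It is a Lipschitz domain with absolute constants, $\dist(z_I,\partial\Omega)\ge|I|/4$, and $Z\subset\partial\Omega\cap\R$.

We use the theorem of Lavrentiev and Dahlberg \cite{Dahlberg}: in a bounded Lipschitz domain, harmonic measure and arc length are $A_\infty$-equivalent, with constants depending only on the Lipschitz character and on the distance from the pole to the boundary relative to the diameter. In particular, the harmonic measure of $Z$ in $\Omega$ at $z_I$ is at least an absolute constant $\eta>0$. A path which first leaves $\Omega$ at a point of $Z$ does not meet $E$ before leaving $\HH$, so \eqref{Eq:gap} holds.

\smallskip
\emph{Step 4. The Blaschke product.} Let $m$ and $n$ be large integers. Divide each edge of $\partial E$ into $m$ equal segments, assigning each endpoint to just one segment. This gives a partition $\{e_i\}$ of $\partial E$. Let $a_i$ be the midpoint of $e_i$. The pseudohyperbolic diameter of $e_i$ is $O(1/m)$, so $\nu(e_i)\lesssim g(a_i)\le1$.

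Place $\lceil n\nu(e_i)\rceil$ equally spaced points in the middle third of $e_i$. The resulting sequence $\{w_l\}$ is separated. The measure $\sum_l(\im w_l)\delta_{w_l}$ is a Carleson measure, because arc length on $\partial E$ is one. So $\{w_l\}$ is the zero sequence of an interpolating Blaschke product $B_1$ \cite[Chap.~VII, Theorem~1.1]{Garnett}.

For every interval $I$, the hyperbolic distance from $z_I$ to $\partial E$ is $\gtrsim1$. By Harnack's inequality,
$$
\log\rho(z_I,w)^{-1}=(1+O(1/m))\log\rho(z_I,a_i)^{-1},\qquad w\in\overline{e_i}.
$$
The Carleson condition on $\partial E$ gives
$$
\sum_i\log\rho(z_I,a_i)^{-1}\lesssim\sum_i(\im a_i)k(z_I,a_i)\lesssim m\int_{\partial E}k(z_I,w)\,|dw|\lesssim m.
$$
Since $g\le1$, these two estimates yield
\begin{equation}\label{Eq:discrete}
\big|\log|B_1(z_I)|^{-1}-ng(z_I)\big|\lesssim\frac nm+m.
\end{equation}

By \eqref{Eq:upH} and \eqref{Eq:p1}, there is an absolute constant $C_2$ such that $u_1(z_I)\le C_2$ for unmarked $I$, unless $\Th_1$ has a zero within pseudohyperbolic distance $1/3$ of $z_I$. Choose $m$, and then $n$, as absolute constants so large that the left-hand side of \eqref{Eq:discrete} is at most $\eta n/4$ and $\eta n/4\ge C_2+1$. Put
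$$
F=\Th_1B_1,\qquad c=\exp(-(1-\eta/2)n).
$$
By \eqref{Eq:gap} and \eqref{Eq:discrete}, $|F(z_I)|\le c/e$ if $I$ is marked. If $I$ is unmarked, then either $|F(z_I)|\ge ec$, or $F$ has a zero within pseudohyperbolic distance $1/3$ of $z_I$.

Every point $z$ with $|F(z)|=c$ belongs to some $T_I$. It therefore lies at bounded hyperbolic distance from a point $z'$ with $|F(z')-F(z)|\ge c/2$. Returning to the disc and applying Lemma~\ref{Lem2} completes the proof. \hfill$\Box$

\medskip

Theorems~\ref{Thm2} and~\ref{Thm3} together show that property $(A)$ is not preserved under products. The proof of Proposition~\ref{Prop1} finds a long level set only after composing with an automorphism which depends on $F$, so it does not settle the following weaker form of the problem.

\begin{question}
Does every inner function have an inner multiple $F$ such that $\{z\in\D:|F(z)|=c\}$ has finite length for some $0<c<1$?
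\end{question}

\end{document}
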